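\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\LCP}{\mathrm{LCP}}
\newcommand{\BWT}{\mathrm{BWT}}
\newcommand{\dd}{\mathinner{.\,.}}

\title{Bounding Burrows--Wheeler Runs by a Harmonic Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kempa and Kociumaka [FOCS 2020] proved that the Burrows--Wheeler
  transform of a length-$n$ text with $z$ LZ77 phrases has
  $r=\Oh(z\log^2 n)$ runs. In its strongest form, their theorem reads
  $r=\Oh(\delta\log\delta\,\max(1,\log\frac{n}{\delta\log\delta}))$,
  where $\delta\le z$ is the substring complexity. Its proof combines a
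  heavy-light charging scheme, the periodicity lemma, and a covering
  lemma for leftmost occurrences.

  We give a short, self-contained proof of the strongest form that uses
  none of these tools. By marking evenly spaced entries of a sorted list
  of substrings, we show that the $q$th most frequent context of a run
  boundary has frequency at most proportional to $1/q$. The factor
  $\log\delta$ is then the harmonic sum from $\ell/2$ to $3\delta\ell$.
  The same lemma gives the $\Oh(n\log\delta)$ bound on the sum of
  irreducible LCP values.
\end{abstract}

\section{Introduction}\label{sec:intro}

Repetitive texts are commonly stored using either the Lempel--Ziv (LZ77)
parsing~\cite{LZ77} or the run-length encoded Burrows--Wheeler transform
(BWT)~\cite{BWT}. The size of the first is the number $z$ of phrases, and
the size of the second is the number $r$ of runs. Since $r$ also governs
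the size of indexes with suffix tree functionality~\cite{GNP}, an upper
bound on $r$ in terms of $z$ makes such indexes available for every text
that LZ77 compresses well.

Kempa and Kociumaka~\cite{KK} found such a bound. They showed that
$r=\Oh(z\log^2 n)$ and, more precisely, that
\begin{equation}\label{eq:main}
  r=\Oh\Bigl(\delta\log\delta\,
    \max\bigl(1,\log\tfrac{n}{\delta\log\delta}\bigr)\Bigr),
\end{equation}
where $n$ is the length of the text and $\delta\le z$ is its substring
complexity~\cite{KNP,RRRS}. They also showed that~\eqref{eq:main},
together with $r\le n$, is asymptotically tight for all $n$ and $\delta$.
Pape-Lange~\cite{PL} later related $r$ to $z$ by a different method,
based on maximal repeats and their periods, but his bound
$r\le 73(z+2)^2\log n$ is quadratic in $z$.

As far as we know, the original proof is the only one
of~\eqref{eq:main}. It counts the irreducible LCP values, which
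correspond to the runs, separately in each range $[\ell\dd 2\ell)$, and
it has four stages. First, a charging scheme on the light edges of a trie
gives $\Oh(z\log n)$ values per range~\cite[Lemma~3.1]{KK}. Second, the
periodicity lemma and a packing of leftmost occurrences show that deep
light subtrees are small, which turns $\log n$ into
$\log z$~\cite[Lemma~3.3]{KK}. Third, a covering lemma for leftmost
occurrences allows $\delta$ to replace $z$~\cite[Lemmas~3.5
and~3.6]{KK}. Fourth, the charging argument is repeated with other
estimates for very small and for very large
$\ell$~\cite[Theorems~3.4 and~3.7]{KK}. Most of the effort thus goes into
refining the first estimate, and one may ask:

\begin{center}
  \textit{Is there a counting argument that yields the tight bound
  directly?}
\end{center}

\paragraph{Our Contribution}
We give such an argument. Suppose that $R$ irreducible LCP values lie in
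$[\ell\dd 2\ell)$. Each of them belongs to two lexicographically adjacent
suffixes, which have $\ell$ common prefixes of length less than $\ell$.
We collect these $\ell R$ prefixes with multiplicity, and we prove that
the $q$th most frequent one appears at most
$4\lfloor 3\delta\ell/q\rfloor$ times (Lemma~\ref{lm:rank}). No prefix
appears more than $R$ times, so the $\ell/2$ most frequent ones make up at
most half of the collection. Counting the others gives
\[
  \frac{\ell R}{2}\;\le\sum_{\ell/2<q\le 3\delta\ell}\frac{12\delta\ell}{q}
  \;=\;\Oh(\delta\ell\log\delta),
\]
that is, $R=\Oh(\delta\log\delta)$. Both ends of the sum are proportional
to $\ell$, so no factor $\log n$ arises, and periodic substrings need no
special treatment. One more application of the same estimate covers all
LCP values above $n/\delta$ at once.

This proves~\eqref{eq:main} and its counterparts in terms of $z$, for
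every alphabet and with explicit constants. Lemma~\ref{lm:rank} also
yields the bound $\Oh(n\log\delta)$ on the sum of irreducible LCP values,
which required a further charging scheme in~\cite[Theorem~3.9]{KK}. We do
not revisit the lower bounds or the LZ77-to-BWT conversion algorithm
of~\cite{KK}.

\paragraph{Related Work}
Our proofs invoke no earlier result, but they borrow several ideas.
From~\cite{KK} we take the dyadic ranges, the thresholds $\log\delta$ and
$n/\delta$, and the at-most-two-to-one assignment of run boundaries to
distinct substrings, which is Step~1 in the proof of
Lemma~\ref{lm:rank}. Counting an irreducible LCP value once for each
common prefix goes back to the $\Oh(n\log n)$ bound on the sum of these
values by K\"arkk\"ainen, Manzini, and Puglisi~\cite{KMP}. Shrinking the
logarithm by capping the contribution of each prefix is inspired by the
$\Oh(n\log r)$ bound of K\"arkk\"ainen, Kempa, and
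Pi\k{a}tkowski~\cite{KKP}. The case $m=n$ of Lemma~\ref{lm:range}, for
which we claim no novelty, parallels the bound
$\Oh(\frac n\ell\log\frac n\ell)$ of Badkobeh et al.~\cite{BGKPZ} on the
number of suffix tree nodes at string depth $\ell$. Finally, marking
evenly spaced leaves and their lowest common ancestors is a standard
device in data structures; see, e.g., Hon, Shah, and Vitter~\cite{HSV}.
To our knowledge, what is new here is the frequency bound of
Lemma~\ref{lm:rank} and the derivation of~\eqref{eq:main} from it.

\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} contains the definitions and two standard facts.
Section~\ref{sec:upper} proves the frequency bound and then deduces the
bounds on $r$ and on the sum of irreducible LCP values.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm, and $[i\dd j]$ and $[i\dd j)$
for closed and half-open integer intervals. Let $T[1\dd n]$, with
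$n\ge 2$, be a text over an ordered alphabet. As usual, $T$ ends with a
smallest symbol $\$$ that has no other occurrence in $T$. Let $T^\infty$
be the extension of $T$ to all integer positions with period $n$.

The \emph{suffix array} $\SA[1\dd n]$ lists the starting positions of the
suffixes of $T$ in lexicographic order. We call the infinite string
$T^\infty[\SA[i]\dd)$ \emph{row}~$i$. Because $\$$ is unique, any two
suffixes of $T$ have a mismatch. Hence the rows are sorted as well, and
the rows that start with any given string are consecutive.

Let $\LCP[1]=0$, and for $i\ge2$ let $\LCP[i]<n$ be the length of the
longest common prefix of rows $i-1$ and $i$. The \emph{Burrows--Wheeler
transform} is given by $\BWT[i]=T^\infty[\SA[i]-1]$, and $r$ is the
number of its maximal blocks of equal symbols. An index $i\in[2\dd n]$ is
a \emph{boundary} if $\BWT[i-1]\ne\BWT[i]$. The value $\LCP[i]$ is
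\emph{irreducible} if $i=1$ or $i$ is a boundary. We count such values
with multiplicity, so there are $r$ of them.

For $m\ge1$, let $d_m\le n$ be the number of distinct length-$m$
substrings of $T^\infty$. As in~\cite{KK}, the \emph{substring
complexity} is $\delta=\max_{m\ge1}d_m/m$. Since $d_1\ge2$, we have
$2\le\delta\le n$.

The \emph{LZ77 parsing} cuts $T$ into $z$ phrases from left to right.
Each phrase is the longest nonempty prefix of the remaining text that
also has an occurrence starting earlier, or a single symbol if there is
no such prefix.

\begin{fact}\label{fct:short}
  For every integer $k\ge1$, exactly $d_k$ indices $i$ satisfy
  $\LCP[i]<k$.
\end{fact}
\begin{proof}
  Grouping the rows by their first $k$ symbols gives $d_k$ blocks of
  consecutive rows, and $\LCP[i]<k$ holds exactly when row $i$ is the
  first in its block.
\end{proof}

\begin{fact}[see~\cite{KK,KNP}]\label{fct:z}
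  Every text satisfies $\delta\le z$.
\end{fact}
\begin{proof}
  Take a length-$m$ substring of $T^\infty$ and its first occurrence
  starting in $[1\dd n]$. This occurrence contains the last position of
  some phrase, since otherwise it would lie inside a copied phrase and
  would not be the first. That leaves at most $mz$ starting positions, so
  $d_m\le mz$.
\end{proof}

We also use the following estimate for reals $0<x\le y$. It is obtained
by bounding the first term by $1$ and the other terms by an integral:
\begin{equation}\label{eq:harmonic}
  \sum_{x<q\le y}\frac1q\;\le\;1+\ln\frac yx .
\end{equation}

\section{Upper Bounds}\label{sec:upper}

\subsection{Upper Bound for Context Frequencies}

A string $X$, possibly empty, is a \emph{context} of a boundary $i$ if
rows $i-1$ and $i$ both start with $X$. Our main lemma says that only few
strings can be contexts of many boundaries.

\begin{lemma}\label{lm:rank}
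  Let $\ell,m\ge1$ be integers, let $d=d_{\ell+m}$, and let $B$ be any
  set of boundaries $i$ with $\LCP[i]<m$. For each string $X$ with
  $|X|<\ell$, let $b(X)$ be the number of boundaries in $B$ that have
  context $X$. List these numbers as $b_1\ge b_2\ge\cdots$, padded with
  zeros. Then, for every $q\ge1$,
  \[
    b_q\le 4\lfloor d/q\rfloor .
  \]
\end{lemma}
\begin{proof}
  Call the $d$ distinct substrings of $T^\infty$ of length $\ell+m$
  \emph{windows}. Write each window as $UV$, where the \emph{head} $U$
  has length $\ell$. List the windows in the lexicographic order of their
  reversed heads, breaking ties arbitrarily. For every string $Y$ with
  $|Y|\le\ell$, the windows whose heads end with $Y$ form a (possibly
  empty) interval $W(Y)$ of this list.

  \medskip\noindent
  \emph{Step 1: For every string $X$ with $|X|<\ell$ and every symbol
  $a$,}
  \begin{equation}\label{eq:two}
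    b(X)\le 2\,|W(X)\setminus W(aX)|.
  \end{equation}
  Let $i\in B$ have context $X$. Since $i$ is a boundary, we can choose
  $p\in\{i-1,i\}$ with $\BWT[p]\ne a$. Put $e=\SA[p]+|X|$, and assign to
  $i$ the window $UV=T^\infty[e-\ell\dd e+m)$. Its head ends with
  $\BWT[p]\,X$, so this window lies in $W(X)\setminus W(aX)$. Row $p$
  starts with $XV$, and $|XV|\ge m>\LCP[i]$, so exactly one of the rows
  $i-1$ and $i$ starts with $XV$. As the rows starting with $XV$ are
  consecutive, at most two indices $i$ have this property. Each window is
  therefore assigned at most twice, which proves~\eqref{eq:two}.

  \medskip\noindent
  \emph{Step 2: Fewer than $q$ strings $X$ have $b(X)>4g$, where
  $g=\lfloor d/q\rfloor$.}

  \smallskip\noindent
  Mark the windows at positions $g+1,\,2(g+1),\ldots$ of the list. Since
  $g+1>d/q$, there are fewer than $q$ marks. For every two successive
  marked windows, call the longest common suffix of their heads
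  \emph{exceptional}. Fewer than $q$ strings are exceptional.

  Let $X$, with $|X|<\ell$, not be exceptional. The heads of two
  successive marked windows in $W(X)$ share the suffix $X$, and so they
  share a longer one. It follows that all marked windows of $W(X)$ lie in
  $W(aX)$ for a single symbol $a$ (any symbol will do if there are none).
  For $g=2$, with marks drawn in black, the list may look like this:
  \[
    \circ\;\circ\;\bullet\;
    \underbrace{\circ\;\circ\;
      \overbrace{\bullet\;\circ\;\circ\;\bullet\;\circ}^{W(aX)}
      \;\circ}_{W(X)}
    \;\bullet\;\circ
  \]
  Thus $W(X)\setminus W(aX)$ consists of at most two intervals without
  marks. Each of them has at most $g$ windows, and~\eqref{eq:two} gives
  $b(X)\le4g$.
\end{proof}

\subsection{Upper Bound for the Number of BWT Runs}

Summing the frequencies bounds the number of irreducible values in a
range.

\begin{lemma}\label{lm:range}
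  Let $\ell,m\ge1$ be integers, and let $D\ge1$ be a real with
  $d_{\ell+m}\le D\ell$. Then at most $8D\ln(6D)$ irreducible LCP values
  lie in $[\ell\dd m)$.
\end{lemma}
\begin{proof}
  Apply Lemma~\ref{lm:rank} to the set $B$ of all boundaries $i$ with
  $\LCP[i]\in[\ell\dd m)$. As $\LCP[1]=0$, the number to be bounded is
  $R=|B|$. Every $i\in B$ has exactly one context of each length in
  $[0\dd\ell)$, so $\sum_q b_q=\ell R$. Since $b_q\le R$, the terms with
  $q\le\ell/2$ add up to at most $\ell R/2$. By Lemma~\ref{lm:rank}, the
  terms with $q>D\ell$ vanish, and~\eqref{eq:harmonic} yields
  \[
    \frac{\ell R}{2}\;\le\;\sum_{q>\ell/2}b_q
    \;\le\sum_{\ell/2<q\le D\ell}\frac{4D\ell}{q}
    \;\le\;4D\ell\,\bigl(1+\ln(2D)\bigr)
    \;\le\;4D\ell\ln(6D).\qedhere
  \]
\end{proof}

\begin{theorem}\label{th:main}
  For every text of length $n$ and every real $\Delta\ge\delta$,
  \[
    r=\Oh\Bigl(\Delta\log\Delta\,
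      \max\bigl(1,\log\tfrac{n}{\Delta\log\Delta}\bigr)\Bigr).
  \]
  In particular, this holds for $\Delta=\delta$ and for $\Delta=z$, and
  hence $r=\Oh(z\log^2n)$.
\end{theorem}
\begin{proof}
  Let $k=\lceil\log\Delta\rceil\ge1$, and let $J\ge0$ be the least
  integer with $2^Jk\ge n/\Delta$. By Fact~\ref{fct:short}, at most
  $\Delta k$ LCP values are smaller than $k$. Every other LCP value lies
  in one of the $J+1$ ranges
  \[
    [2^jk\dd 2^{j+1}k)\ \text{ for } j\in[0\dd J),
    \qquad\text{and}\qquad [2^Jk\dd n).
  \]
  Each of these ranges $[\ell\dd m)$ satisfies $d_{\ell+m}\le3\Delta\ell$.
  For the first $J$ ranges, the reason is that $\ell+m=3\ell$. For the
  last one, we have $d_{\ell+m}\le n\le\Delta\ell$. Lemma~\ref{lm:range}
  with $D=3\Delta$ now gives
  \[
    r\;\le\;\Delta\lceil\log\Delta\rceil+24\,(J+1)\,\Delta\ln(18\Delta),
  \]
  and the bound follows from
  $J\le\max\bigl(0,\lceil\log\frac{n}{\Delta\log\Delta}\rceil\bigr)$. The
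  claims about $z$ follow from Fact~\ref{fct:z} and $z\le n$.
\end{proof}

\subsection{Upper Bound for the Sum of Irreducible LCP Values}

The main theorem is now proved. The same two lemmas also
give~\cite[Theorem~3.9]{KK}.

\begin{theorem}\label{th:sum}
  The irreducible LCP values of a length-$n$ text add up to
  $\Oh(n\log\delta)$.
\end{theorem}
\begin{proof}
  Let $K$ be the power of two with $n/\delta\le K<2n/\delta$. By
  Lemma~\ref{lm:range} with $D=3\delta$, each of the ranges
  $[1\dd2),[2\dd4),\ldots,[K/2\dd K)$, and $[K\dd n)$ contains
  $\Oh(\delta\log\delta)$ irreducible values. Summing a geometric series,
  we see that those below $K$ add up to
  $\Oh(K\delta\log\delta)=\Oh(n\log\delta)$.

  Let $B$ be the set of boundaries $i$ with $\LCP[i]\ge K$, and let
  $R=|B|=\Oh(\delta\log\delta)$. We may assume that $R\ge1$. Apply
  Lemma~\ref{lm:rank} with $\ell=m=n$, so that $d\le n$. Each $i\in B$
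  has $\LCP[i]+1$ contexts, all shorter than $n$. Using $b_q\le R$ for
  $q\le n/R$, and then~\eqref{eq:harmonic}, we obtain
  \[
    \sum_{i\in B}\LCP[i]\;\le\;\sum_q b_q
    \;\le\;n+\sum_{n/R<q\le n}\frac{4n}{q}
    \;\le\;n\,(5+4\ln R)\;=\;\Oh(n\log\delta).\qedhere
  \]
\end{proof}

\end{document}
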